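\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Autgr}{Aut_{gr}}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfp}{\mathsf{p}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Quiver Algebras and Noncommutative Isolated Quotient Singularities}
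\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite groups $G$ which act amply on the $(-1)$-skew polynomial ring $A$; this condition is the noncommutative analogue of acting freely away from the origin. For a group of permutations of the variables, we find that $A^G$ is a graded isolated singularity if and only if $G$ is semiregular and has order prime to $15$. The cyclic case proves a conjecture of Chan--Young--Zhang. Our method is to identify the quiver algebra of $A \hash G$ with part of the quiver algebra of an action on a commutative polynomial ring. We also show that, in contrast with the commutative case, every finite group gives rise to a Gorenstein isolated quotient singularity of some Artin--Schelter regular algebra.
\end{abstract}
\maketitle

\section{Introduction}

Isolated quotient singularities are among the most tractable singularities in commutative algebra, and they are rather scarce. If a finite group $G \leqslant \GL(n,\Bbbk)$ contains no reflections, then $\Bbbk[y_1,\dots,y_n]^G$ is an isolated singularity exactly when no nontrivial element of $G$ has $1$ as an eigenvalue. This forces every abelian subgroup of $G$ to be cyclic, and the groups which occur were determined in the solution of the spherical space form problem \cite{wolf}.

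One can pose the same problem for a finite group $G$ acting on an Artin--Schelter (AS) regular algebra $A$. Graded isolated singularities were defined in this setting by Ueyama \cite{ueyama}, and the role of a free action is played by an \emph{ample} action in the sense of Mori--Ueyama \cite{mu}. This means that $(A \hash G)/\langle e_0 \rangle$ is finite-dimensional, where $e_0$ is the idempotent of the trivial representation. Equivalently, the \emph{pertinency} $\sfp(A,G)$ of Bao--He--Zhang \cite{bhz} is as large as possible. Ampleness can no longer be read off from the eigenvalues of $G$ on $A_1$, and it has been difficult to decide even for very simple actions.

The main test case has been the $(-1)$-skew polynomial ring $A = \Bbbk_{-1}[x_1,\dots,x_n]$, with the cyclic group $C_n$ permuting the variables. This action is ample when $n$ is a power of $2$ \cite{bhz}, although it fixes $x_1+\dots+x_n$. Chan--Young--Zhang \cite{cyz} showed that it is also ample when $n = 2^a p^b$ for a prime $p \geqslant 7$, but not when $n$ is divisible by $3$ or $5$. These results cover all $n<77$, and led them to the following.

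\begin{conj}[\cite{cyz}] \label{cyzconj}
Let $n \geqslant 2$. Then $\Bbbk_{-1}[x_1,\dots,x_n]^{C_n}$ is a graded isolated singularity if and only if $n$ is divisible by neither $3$ nor $5$.
\end{conj}

For an arbitrary permutation group, Gaddis--Kirkman--Moore--Won \cite{gkmw} proved that the Auslander map is an isomorphism, which amounts to the bound $\sfp(A,G) \geqslant 2$; see \cite{zhu,lizhu} for more recent work on pertinency and the Auslander map. To our knowledge, Conjecture \ref{cyzconj} has remained open.

Our main result decides ampleness for every finite group of graded automorphisms of $\Bbbk_{-1}[x_1,\dots,x_n]$. Any such automorphism $g$ permutes the lines $\Bbbk x_i$. If $\Bbbk x_i$ lies in a cycle of length $l$, then $g^l(x_i)$ is a scalar multiple of $x_i$, and we call the scalar the \emph{weight} of the cycle.

\begin{thm}[Theorem \ref{mainthm}] \label{intromain}
Let $n \geqslant 2$. A finite group $G$ of graded automorphisms of $\Bbbk_{-1}[x_1,\dots,x_n]$ is ample if and only if no nontrivial element of $G$ has either a cycle of length $1$, $3$ or $5$ and weight $1$, or a cycle of length $2$ and weight $-1$.
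\end{thm}

Recall that a permutation group is \emph{semiregular} if its nontrivial elements have no fixed points. Conjecture \ref{cyzconj} is the case $G=C_n$ of the next result, which also gives the exact pertinency of that action for every $n$.

\begin{thm}[Corollary \ref{permcor}]
Let $n \geqslant 2$, and let $G \leqslant S_n$ permute the variables of $A = \Bbbk_{-1}[x_1,\dots,x_n]$. Then $A^G$ is a graded isolated singularity if and only if $G$ is semiregular and $|G|$ is prime to $15$. For all other semiregular groups, $\sfp(A,G)=n-1$.
\end{thm}

We also determine which abstract groups admit ample actions, both for these algebras and for AS regular algebras in general.

\begin{thm}[Corollary \ref{abstractcor}, Theorem \ref{allgroups}]
Let $G$ be a finite group.
\begin{enumerate}
\item $G$ acts amply on some $(-1)$-skew polynomial ring if and only if it has at most one subgroup of order $3$ and at most one subgroup of order $5$.
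\item $G$ acts amply on a noetherian Koszul AS regular domain $A$ of dimension $6|G|$, in such a way that $A^G$ is an AS Gorenstein graded isolated singularity.
\end{enumerate}
\end{thm}

We phrase the problem in the framework of Crawford \cite{crawford}. Extending work of Bocklandt--Schedler--Wemyss \cite{bsw}, he replaces a smash product by a quiver algebra $\Lambda$ with a distinguished vertex $0$. He then observes that different actions can have the same $\Lambda$, so that a question about $\Lambda/\langle e_0\rangle$ may be answered using whichever action is simplest. We show that, for any finite group acting on $\Bbbk_{-1}[x_1,\dots,x_n]$, the algebra $\Lambda$ is a direct factor of the quiver algebra of a larger group acting on a commutative polynomial ring. On the commutative side, the vertex $0$ corresponds to a spinor module rather than to the trivial representation. Consequently, a point with nontrivial stabiliser need not contribute to $\Lambda/\langle e_0\rangle$: it does so only when certain elements of a Clifford algebra are linearly dependent.

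The use of a Clifford algebra, or of a cocycle twist, to pass between commuting and anticommuting variables is well known; see, for example, \cite{wang,davies}. The character formula in Lemma \ref{taulem} is also classical, going back to Schur \cite{schur} in the case of permutations. We include proofs of the versions that we need.

\section{Preliminaries}

\subsection{Notation and conventions}
We work over an algebraically closed field $\Bbbk$ of characteristic $0$, and modules are left modules. Finite-dimensional algebras, including the zero algebra, have GK dimension $0$. For a noetherian graded algebra $R$, we write $\qgr R$ for the category of finitely generated graded modules modulo the finite-dimensional ones. We refer to \cite[Section 2]{crawford} for AS regular and AS Gorenstein algebras.

The algebra $\Bbbk_{-1}[x_1,\dots,x_n]$ has generators of degree $1$ and relations $x_ix_j=-x_jx_i$ for $i \neq j$. It is a noetherian Koszul AS regular algebra of global and GK dimension $n$. Each of its graded automorphisms $g$ is monomial \cite{kkz}, so we may write
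\begin{align*}
g(x_i) = c_i(g)\, x_{\pi_g(i)}, \qquad c_i(g) \in \Bbbk^\times, \quad \pi_g \in S_n.
\end{align*}
The weight of a cycle of $g$ is the product of the $c_i(g)$ along it, and is unchanged if we rescale the $x_i$. A monomial matrix whose nonzero entries are $\pm 1$ is a \emph{signed permutation}.

\subsection{Quiver algebras and ample actions}
Let a finite group $G$ act by graded automorphisms on a noetherian AS regular algebra $A$. Let $V_0,\dots,V_r$ be the irreducible representations of $G$, with $V_0$ trivial, and choose idempotents $e_i \in \Bbbk G$ with $\Bbbk G e_i \cong V_i$. Thus $e_0 = |G|^{-1}\sum_{g} g$. Setting $e = \sum_i e_i$, we call
\begin{align*}
\Lambda \coloneqq e(A \hash G)e
\end{align*}
the \emph{quiver algebra} of $(A,G)$. It is Morita equivalent to $A \hash G$. When $A$ is Koszul and the action is faithful, $\Lambda$ is presented by the McKay quiver, with relations coming from a twisted superpotential \cite[Theorem 1.2]{crawford}.

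The algebras $\Lambda/\langle e_0\rangle$ and $(A \hash G)/\langle e_0\rangle$ are also Morita equivalent. Their modules correspond to the $A \hash G$-modules $L$ with $L^G=0$.

\begin{defn}[\cite{mu,bhz}]
The action of $G$ on $A$ is \emph{ample} if $\Lambda/\langle e_0\rangle$ is finite-dimensional. Its \emph{pertinency} is $\sfp(A,G) \coloneqq \GKdim A - \GKdim \Lambda/\langle e_0\rangle$.
\end{defn}

The ring $A^G$ is a \emph{graded isolated singularity} if $\qgr A^G$ has finite global dimension \cite{ueyama}. This holds for an ample action, because then $\qgr A^G \simeq \qgr (A \hash G)$. We will use the following more precise statement.

\begin{thm}[{\cite[Theorem 3.10]{mu}}] \label{muthm}
Let $A$ be a noetherian AS regular algebra of dimension at least $2$, and let $G \leqslant \Autgr(A)$ be a finite group with trivial homological determinant. Then $G$ is ample if and only if $A^G$ is a graded isolated singularity and the Auslander map $A \hash G \to \End(A_{A^G})$ is an isomorphism.
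\end{thm}

If $A = T(V)/\langle \mathcal{R}\rangle$ is Koszul of dimension $d$, then its twisted superpotential $\sfw$ spans $\bigcap_{i} V^{\otimes i}\otimes \mathcal{R} \otimes V^{\otimes (d-2-i)} = (A^!_d)^*$. By \cite[Theorem 3.3]{ms} (see also \cite[Theorem 1.1]{crawford}), the homological determinant is given by
\begin{align}
g \cdot \sfw = \hdet(g)\,\sfw. \label{hdeteq}
\end{align}
When it is trivial, $A^G$ is AS Gorenstein \cite[Theorem 3.3]{jz}.

\subsection{Simple modules}
All of our algebras are finite over their centres, so the size of $\Lambda/\langle e_0\rangle$ can be measured by simple modules.

\begin{lem} \label{supportlem}
Let $T$ be a graded algebra which is a finite module over a central, finitely generated, connected graded subalgebra $Z$, and let $f \in T_0$ be an idempotent. Let $X$ be the set of maximal ideals of $Z$ which annihilate some simple $T$-module $L$ with $fL=0$. Then $X$ is closed, and $T/\langle f\rangle$ is finite-dimensional if and only if $X \subseteq \{Z_{\geqslant 1}\}$. If $X$ is nonempty, then $\GKdim T/\langle f\rangle = \dim X$.
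\end{lem}
\begin{proof}
Write $\overline{T} = T/\langle f \rangle$. A maximal ideal $\mathfrak{m}$ lies in the support of the finite $Z$-module $\overline{T}$ if and only if the algebra $\overline{T}/\mathfrak{m}\overline{T}$ is nonzero, that is, has a simple module. So $X$ is the support of the finite graded $Z$-module $\overline{T}$, and the claims follow.
\end{proof}

The simple modules of a skew group algebra are described by Clifford theory.

\begin{lem}[{see \cite{mw}}] \label{cliffordlem}
Let a finite group $G$ act on an algebra $R$. Let $M$ be a finite-dimensional simple $R$-module, let $K \leqslant G$ be the stabiliser of its isomorphism class, and suppose that $M$ extends to an $R \hash K$-module. Then the simple $R \hash G$-modules which contain $M$ as an $R$-submodule are precisely the induced modules $\Ind_K^G (M \otimes W)$, where $W$ is an irreducible representation of $K$.
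\end{lem}

\subsection{Clifford algebras}
Let $N$ be even, and let $C$ be the algebra generated by pairwise anticommuting elements $\gamma_1,\dots,\gamma_N$ with $\gamma_i^2=1$. It has a basis consisting of the ordered products $\gamma_J$ for $J \subseteq \{1,\dots,N\}$, and $C \cong \End_\Bbbk(U)$, where $U$ is the \emph{spinor module}.

For $I \subseteq \{1,\dots,N\}$, let $E_I$ be the span of the $\gamma_i$ with $i \in I$, and let $C_I$ be the subalgebra that they generate. If $I'$ is the complement of $I$, then multiplication $C_I \otimes C_{I'} \to C$ is bijective. If $|I|$ is odd, then the even part of $C_I$ is a matrix algebra of size $2^{(|I|-1)/2}$.

Let $\Pin(I) \subseteq C_I^\times$ be the group generated by $-1$ and the vectors $v \in E_I$ with $v^2=1$. An element $u \in \Pin(I)$ of parity $|u|$ acts on vectors by
\begin{align*}
v \mapsto (-1)^{|u|} u v u^{-1}.
\end{align*}
This action fixes $E_{I'}$, and it defines a surjection from $\Pin(I)$ to the orthogonal group of $E_I$ with kernel $\{\pm 1\}$. The two preimages of an orthogonal map are called its \emph{lifts}. When $I = \{1,\dots,N\}$ we simply write $\Pin$. For background, see \cite[Lecture 20]{fh}.

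\section{From skew polynomial rings to polynomial rings}

In this section and the next, $A = \Bbbk_{-1}[x_1,\dots,x_n]$ with $n \geqslant 2$, the group $G \leqslant \Autgr(A)$ is finite, and $\Lambda$ is the quiver algebra of $(A,G)$.

\subsection{A commutative model for $\Lambda$}
Let $N \in \{n,n+1\}$ be even, and regard each $\pi_g$ as a permutation of $\{1,\dots,N\}$. Let $\Gamma$ be the group of pairs $(u,g) \in \Pin \times\, G$ for which there are signs $s_i(u) = \pm 1$ with
\begin{align*}
(-1)^{|u|} u \gamma_i u^{-1} = s_i(u)\, \gamma_{\pi_g(i)} \qquad (1 \leqslant i \leqslant N).
\end{align*}
The projection $\Gamma \to G$ is surjective, and we identify its kernel with the finite group $D = \{\pm\gamma_J\}$. The group $\Gamma$ acts on $U$ through its first component, and on the commutative polynomial ring $S = \Bbbk[y_1,\dots,y_n]$ by
\begin{align*}
(u,g)\cdot y_i = s_i(u)\, c_i(g)\, y_{\pi_g(i)}.
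\end{align*}
The central element $z = (-1,1)$ acts trivially on $S$. We say that a representation of a subgroup containing $z$ is a \emph{spin representation} if $z$ acts on it as $-1$, and we set
\begin{align*}
T \coloneqq (S \hash \Gamma)/\langle z+1\rangle,
\end{align*}
which is a direct factor of $S \hash \Gamma$.

\begin{prop} \label{modelprop}
There is an isomorphism of graded algebras $T \cong (A \hash G) \otimes C$, with $C$ in degree $0$, which sends $(u,g) \in \Gamma$ to $g \otimes u$.
\end{prop}
\begin{proof}
The image of $D$ spans a copy of $C$ inside $T$, and we have $\gamma_j y_i = (-1)^{\delta_{ij}} y_i \gamma_j$. Since $N$ is even, $\Omega = \gamma_1 \cdots \gamma_N$ anticommutes with each $\gamma_j$. Define
\begin{align*}
X_i \coloneqq y_i \gamma_i \Omega \in T \qquad (1 \leqslant i \leqslant n).
\end{align*}
Moving $\gamma_j$ past the three factors of $X_i$ produces the signs $(-1)^{\delta_{ij}}$, $-(-1)^{\delta_{ij}}$ and $-1$, so $X_i$ commutes with $C$. Hence
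\begin{align*}
X_i X_j = y_i X_j \gamma_i \Omega = -y_i y_j \gamma_j \gamma_i \Omega^2,
\end{align*}
which shows that $X_iX_j = -X_jX_i$ for $i \neq j$. In the same way, each ordered monomial in the $X_i$ is the corresponding monomial in the $y_i$ multiplied by a unit of $C$. Therefore $x_i \mapsto X_i$ gives an isomorphism from $A \otimes C$ onto the subalgebra $SC$ of $T$.

Now let $h = (u,g) \in \Gamma$, and view $u$ as an element of $C \subseteq T$. Conjugation by $h$ and conjugation by $u$ agree on $D$, so $\widehat{g} \coloneqq u^{-1}h$ commutes with $C$. It follows that $h \mapsto u^{-1}h$ is a homomorphism from $\Gamma$ to $T^\times$. It is trivial on $D$, so $\widehat{g}$ depends only on $g$. As $u \Omega u^{-1} = (-1)^{|u|}\Omega$, we find that
\begin{align*}
h X_i h^{-1} = s_i(u) c_i(g) y_{\pi_g(i)} \cdot (-1)^{|u|} s_i(u) \gamma_{\pi_g(i)} \cdot (-1)^{|u|} \Omega = c_i(g) X_{\pi_g(i)}.
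\end{align*}
The same formula holds with $\widehat{g}$ in place of $h$, because $u$ commutes with the $X_j$. We obtain a homomorphism $(A \hash G) \otimes C \to T$ sending $g \otimes u$ to $h$. It is bijective because $T$ is a free left $SC$-module on the elements $\widehat{g}$.
\end{proof}

\begin{cor} \label{samequiver}
The irreducible spin representations of $\Gamma$ are the $V_i \otimes U$, and $\Lambda$ is isomorphic to the direct factor of the quiver algebra of $(S,\Gamma)$ on these vertices. If $f \in T_0$ is the central idempotent of the irreducible representation $U$, then $\Lambda/\langle e_0\rangle$ is Morita equivalent to $T/\langle f\rangle$.
\end{cor}
\begin{proof}
Proposition \ref{modelprop} identifies $T_0$ with $\Bbbk G \otimes \End_\Bbbk(U)$ and $f$ with $e_0 \otimes 1$. If $\varepsilon \in C$ is a primitive idempotent, it identifies $\Lambda$ with $(e \otimes \varepsilon) T (e \otimes \varepsilon)$.
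\end{proof}

\subsection{The support of $\Lambda/\langle e_0\rangle$}
Let $a = (a_1,\dots,a_n) \in \Bbbk^n$, and let $I = \{ i \mid a_i \neq 0\}$. Define
\begin{align*}
G_a \coloneqq \big\{ g \in G \ \big|\ g \text{ preserves the set } \{\pm a_i^{-1} x_i \mid i \in I\} \big\}.
\end{align*}
Identifying $a_i^{-1}x_i$ with $\gamma_i$, each $g \in G_a$ acts on $E_I$ as a signed permutation. Its cycles are the cycles of $g$ which lie in $I$, and they have the same weights. Choose a lift $\widetilde{g} \in \Pin(I)$ of this signed permutation, and set
\begin{align*}
\Sigma \coloneqq \big\{ a \in \Bbbk^n \ \big|\ \text{the family } (\widetilde{g})_{g \in G_a} \text{ is linearly dependent in } C_I \big\}.
\end{align*}
This does not depend on the choice of lifts.

\begin{thm} \label{supportthm}
The set $\Sigma$ is closed, and $G$ is ample if and only if $\Sigma \subseteq \{0\}$. If $G$ is nontrivial, then $\sfp(A,G) = n - \dim \Sigma$.
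\end{thm}
\begin{proof}
We apply Lemma \ref{supportlem} to $T$, $f$ and $Z = S^\Gamma$. Regard $a$ as the one-dimensional $S$-module on which $y_i$ acts by $a_i$, and let $\Gamma_a$ be its stabiliser. By Lemma \ref{cliffordlem}, the simple $T$-modules lying over the orbit of $a$ are the $\Ind_{\Gamma_a}^\Gamma W$, where $W$ is an irreducible spin representation of $\Gamma_a$. By Frobenius reciprocity, such a module is annihilated by $f$ exactly when $W$ does not occur in $U$. The orbit of $a$ therefore lies in the support of $T/\langle f\rangle$ if and only if the map
\begin{align}
\Bbbk \Gamma_a/\langle z+1\rangle \to \End_\Bbbk(U) = C \label{localmap}
\end{align}
is not injective.

A pair $(u,g)$ lies in $\Gamma_a$ if and only if $s_i(u)c_i(g)a_{\pi_g(i)} = a_i$ for all $i \leqslant n$. This says that $g \in G_a$, and that $u$ and $g$ induce the same signed permutation of $E_I$. Hence $\Gamma_a$ surjects onto $G_a$ with kernel $D' = \{\pm\gamma_J \mid J \subseteq I'\}$, where $I' = \{1,\dots,N\} \setminus I$. In particular, the domain of (\ref{localmap}) has dimension $|G_a| \dim C_{I'}$.

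For $(u,g) \in \Gamma_a$ we can write $u = \widetilde{g}u'$ with $u' \in \Pin(I')$. The image of the coset $(u,g)D'$ then spans $\widetilde{g}u'C_{I'} = \widetilde{g}C_{I'}$, so the image of (\ref{localmap}) is $\sum_{g \in G_a} \widetilde{g}C_{I'}$. Since $C \cong C_I \otimes C_{I'}$ as vector spaces, this has dimension $|G_a| \dim C_{I'}$ precisely when the $\widetilde{g}$ are linearly independent.

Thus $\Sigma$ is the preimage of the support of $T/\langle f\rangle$ under the finite surjection $\Bbbk^n \to \Bbbk^n/\Gamma$. It contains $0$ when $G$ is nontrivial. The result follows from Lemma \ref{supportlem} and Corollary \ref{samequiver}.
\end{proof}

\section{Ample actions on the $(-1)$-skew polynomial ring}

\subsection{Linear independence of lifts}
To use Theorem \ref{supportthm}, we need a way of showing that lifts are linearly independent. Let $\tau : C_I \to \Bbbk$ send an element to its coefficient of $1$ in the basis $\{\gamma_J\}$.

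Up to sign, a lift of a signed permutation is a product of vectors of the form $\gamma_i$ or $(\gamma_i-\gamma_j)/\sqrt{2}$. Its coefficients therefore lie in $\mathbb{Q}(\sqrt{2})$, which we view as a subfield of both $\Bbbk$ and $\mathbb{R}$. So we may calculate $\tau$, and test linear independence, in the real Clifford algebra.

\begin{lem} \label{taulem}
Let $\sigma$ be a signed permutation of $E_I$ with $c$ cycles, let $m = |I|$, and let $\widetilde{\sigma}$ be a lift of $\sigma$. If every cycle of odd length has weight $1$ and every cycle of even length has weight $-1$, then $|\tau(\widetilde{\sigma})| = 2^{(c-m)/2}$. Otherwise $\tau(\widetilde{\sigma})=0$.
\end{lem}
\begin{proof}
We claim that $\tau(\widetilde{\sigma})^2 = 2^{-m}\det(1+\sigma)$. If $\det \sigma = -1$, then $\widetilde{\sigma}$ is odd and $-1$ is an eigenvalue of $\sigma$, so both sides vanish. Otherwise $\sigma$ is a product of rotations, through angles $\theta_j$, in mutually orthogonal planes. For suitable orthonormal bases $\{v_j,v_j'\}$ of these planes,
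\begin{align*}
\widetilde{\sigma} = \pm\prod_j \big( \cos(\theta_j/2) + \sin(\theta_j/2)\, v_j v_j' \big).
\end{align*}
A nonempty product of pairwise orthogonal vectors is annihilated by $\tau$, so $\tau(\widetilde{\sigma})^2 = \prod_j \cos^2(\theta_j/2)$. The claim follows, as $(1+e^{i\theta})(1+e^{-i\theta}) = 4\cos^2(\theta/2)$. Finally, a cycle of length $l$ and weight $s$ contributes the factor $1-(-1)^l s \in \{0,2\}$ to $\det(1+\sigma)$.
\end{proof}

\begin{lem} \label{dominantlem}
If $a \in \Bbbk^n$ satisfies $\sum_{1 \neq g \in G_a} |\tau(\widetilde{g})| < 1$, then $a \notin \Sigma$.
\end{lem}
\begin{proof}
Suppose that $\sum_{g \in G_a} \lambda_g \widetilde{g} = 0$ with $\lambda_g \in \mathbb{R}$, and choose $h$ with $|\lambda_h|$ maximal. Multiply by $\widetilde{h}^{-1}$ and apply $\tau$. Since $\widetilde{h}^{-1}\widetilde{g}$ is a lift of $h^{-1}g$, we obtain
\begin{align*}
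|\lambda_h| \leqslant |\lambda_h| \sum_{1 \neq g \in G_a} |\tau(\widetilde{g})|,
\end{align*}
and so all of the $\lambda_g$ are zero.
\end{proof}

\subsection{The classification}
Call a cycle \emph{forbidden} if it has length $1$, $3$ or $5$ and weight $1$, or if it has length $2$ and weight $-1$.

\begin{thm} \label{mainthm}
The group $G$ is ample if and only if no nontrivial element of $G$ has a forbidden cycle.
\end{thm}
\begin{proof}
($\Rightarrow$) Suppose that $1 \neq g \in G$ has a forbidden cycle $I$ of length $l$, and fix $j \in I$. Choose $a$ with support $I$ such that
\begin{align*}
\{a_i^{-1}x_i \mid i \in I\} = \{x_j, g(x_j), \dots, g^{l-1}(x_j)\}.
\end{align*}
As the weight is $\pm 1$, we have $g \in G_a$. By Theorem \ref{supportthm}, it suffices to show that $a \in \Sigma$.

If $l=1$, then the distinct elements $1$ and $g$ both lift to scalars. If $l=2$, then $1,g,g^2$ are distinct and act on $E_I$ with determinant $1$, so their lifts lie in the two-dimensional even part of $C_I$. If $l \in \{3,5\}$, then $1,g,\dots,g^{l-1}$ are distinct, and $\widetilde{g}$ lies in the even part of $C_I$. This is a matrix algebra of size $2^{(l-1)/2} = l-1$, so $1,\widetilde{g},\dots,\widetilde{g}^{\,l-1}$ are linearly dependent by the Cayley--Hamilton Theorem. In each case $a \in \Sigma$.

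($\Leftarrow$) Suppose that no nontrivial element has a forbidden cycle. In particular, an element of $G$ which fixes some $x_i$ is trivial. Let $a \neq 0$ have support $I$, and put $m = |I|$. The group $G_a$ acts freely on the $2m$ vectors $\pm a_i^{-1}x_i$, so $|G_a|$ divides $2m$.

Let $1 \neq g \in G_a$ have order $r$, and assume that $\tau(\widetilde{g}) \neq 0$. Consider a cycle of $g$ in $I$, of length $l$. If $l$ were even, then its weight would be $-1$ by Lemma \ref{taulem}, and $g^{l/2}$ would have a cycle of length $2$ and weight $-1$. So $l$ is odd and the weight is $1$. Then $g^l$ fixes a variable, which gives $l=r$. If $r$ were divisible by $p \in \{3,5\}$, then $g^{r/p}$ would have a cycle of length $p$ and weight $1$. We conclude that $r$ divides $m$ and is prime to $30$. In particular $r \geqslant 7$, and Lemma \ref{taulem} gives
\begin{align*}
|\tau(\widetilde{g})| = 2^{(m/r-m)/2} \leqslant 2^{-3m/7}.
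\end{align*}

We now bound the sum in Lemma \ref{dominantlem}. If it has a nonzero term, then $m=7$ or $m \geqslant 11$. When $m=7$, only elements of order $7$ contribute. A group of order dividing $14$ has at most six of these, so the sum is at most $6/8$. When $m \geqslant 11$, the sum is at most $(2m-1)2^{-3m/7}$. This quantity decreases with $m$ in this range, and it is less than $1$ at $m=11$ because $21^7 < 2^{33}$. Hence $a \notin \Sigma$, and $G$ is ample by Theorem \ref{supportthm}.
\end{proof}

The group $C_n$ is semiregular of order $n$, so the following result includes Conjecture \ref{cyzconj}.

\begin{cor} \label{permcor}
Suppose that $G \leqslant S_n$ permutes the variables of $A$.
\begin{enumerate}
\item $A^G$ is a graded isolated singularity if and only if $G$ is semiregular and $|G|$ is prime to $15$. In this case $\sfp(A,G)=n$.
\item If $G$ is semiregular and $|G|$ is not prime to $15$, then $\sfp(A,G)=n-1$.
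\end{enumerate}
\end{cor}
\begin{proof}
(1) The superpotential of $A$ is $\sum_{\pi \in S_n} x_{\pi(1)} \otimes \dots \otimes x_{\pi(n)}$, so $G$ has trivial homological determinant by (\ref{hdeteq}). The Auslander map is an isomorphism for every permutation action on $A$, by the main theorem of \cite{gkmw}. Theorem \ref{muthm} therefore shows that $A^G$ is a graded isolated singularity if and only if $G$ is ample.

All cycles of elements of $G$ have weight $1$. The nontrivial elements have no cycles of length $1$ exactly when $G$ is semiregular, and then every cycle of $g$ has length equal to the order of $g$. The claim now follows from Theorem \ref{mainthm} and Cauchy's Theorem.

(2) The action is not ample, so $\dim \Sigma \geqslant 1$. Let $a \neq 0$ have support $I$, and put $m=|I|$ and $k = |G_a|$. By Lemma \ref{taulem}, elements of even order in $G_a$ satisfy $\tau(\widetilde{g})=0$, while nontrivial elements of odd order satisfy $|\tau(\widetilde{g})| \leqslant 2^{-m/3}$. If $G_a$ has at least two orbits on $I$, then $m \geqslant 2k$, and the sum in Lemma \ref{dominantlem} is at most $(k-1)2^{-2k/3}<1$.

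So if $a \in \Sigma$, then $G_a$ is transitive on $I$, and the nonzero coordinates of $a$ agree up to sign. It follows that $\Sigma$ lies in a finite union of lines, and we apply Theorem \ref{supportthm}.
\end{proof}

\begin{cor} \label{abstractcor}
A finite group $G$ is isomorphic to an ample group of graded automorphisms of $\Bbbk_{-1}[x_1,\dots,x_n]$ for some $n \geqslant 2$ if and only if $G$ has at most one subgroup of order $3$ and at most one subgroup of order $5$.
\end{cor}
\begin{proof}
Suppose that $G$ is ample, and let $g \in G$ have order $p \in \{3,5\}$. A cycle of $g$ of length $p$ would have weight $1$, so $g$ is diagonal by Theorem \ref{mainthm}. The subgroup of diagonal elements acts faithfully on $\Bbbk x_1$ and is therefore cyclic. Hence $G$ has at most one subgroup of order $p$.

Conversely, under the stated condition the elements of order $3$ or $5$ generate a cyclic normal subgroup $F$ of order dividing $15$. Let $\chi$ be a faithful character of $F$. Let $x_1,\dots,x_n$ be the standard monomial basis of a direct sum of two copies of $\Ind_F^G \chi$. Each line $\Bbbk x_i$ has stabiliser $F$, which acts faithfully on it, so no nontrivial element fixes a variable. An element with a cycle of length $p \in \{3,5\}$ and weight $1$ would then have order $p$; but such elements lie in $F$ and are diagonal. Finally, $|F|$ is odd, so no cycle has weight $-1$. Thus $G$ is ample by Theorem \ref{mainthm}.
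\end{proof}

\section{Every finite group acts amply on an AS regular algebra}

The forbidden cycles arise from simple $A$-modules which are too small to contain every irreducible representation of their stabiliser. We now remove this obstruction by changing the algebra. Let
\begin{align*}
B \coloneqq \frac{\Bbbk\langle x,y,z\rangle}{\langle yz+zy-x^2,\ zx+xz-y^2,\ xy+yx-z^2\rangle}.
\end{align*}
This is the Sklyanin algebra with parameters $(1,1,-1)$, and it is Koszul and AS regular of dimension $3$ \cite{atv}.

\begin{lem} \label{Blem}
The algebra $B$ is a finite module over the central subalgebra generated by $x^2,y^2,z^2$. Its only one-dimensional module is $B/B_{\geqslant 1}$.
\end{lem}
\begin{proof}
The identity $[u^2,v] = [u,uv+vu]$ and the relations give
\begin{align*}
[x^2,y] = [x,z^2] = [y^2,z] = [y,x^2],
\end{align*}
so $[x^2,y]=0$. By symmetry the three squares are central. The quotient by them is an exterior algebra, which proves the first claim.

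If scalars $x,y,z$ satisfy the relations, then $x^2=2yz$, $y^2=2zx$ and $z^2=2xy$. Multiplying these gives $(xyz)^2 = 8(xyz)^2$. So one of the scalars vanishes, and then all three do.
\end{proof}

\begin{thm} \label{allgroups}
Let $G$ be a finite group, let $X$ be a nonempty finite set on which $G$ acts freely, and let $G$ act on $A \coloneqq B^{\otimes X}$ by permuting the tensor factors. Then $A$ is a noetherian Koszul AS regular domain of dimension $3|X|$, and the action is ample. If $X$ is a disjoint union of two copies of $G$, then $A^G$ is an AS Gorenstein graded isolated singularity.
\end{thm}
\begin{proof}
Koszulity and AS regularity pass to tensor products. Let $Z'$ be the central subalgebra generated by the squares of the generators of $A$. By Lemma \ref{Blem}, $A$ is finite over $Z'$, so it is noetherian and PI. A connected graded noetherian PI algebra of finite global dimension is a domain \cite{sz}.

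The algebra $A \hash G$ is finite over its central subalgebra $(Z')^G$, and so its simple modules are finite-dimensional. By Lemma \ref{supportlem}, to prove ampleness it suffices to show that $L^G \neq 0$ for every simple $A \hash G$-module $L$ with $A_{\geqslant 1}L \neq 0$.

Let $M$ be a simple $A$-submodule of $L$. Then $A_{\geqslant 1}M \neq 0$, since $L = \sum_g gM$. We can write $M = \bigotimes_{\xi \in X} M_\xi$, where the $M_\xi$ are taken from a fixed set of representatives of the simple $B$-modules, each with a fixed ordered basis. The stabiliser of the isomorphism class of $M$ is
\begin{align*}
K = \{ g \in G \mid M_{g\xi} = M_\xi \text{ for all } \xi \in X\},
\end{align*}
and permuting the tensor factors makes $M$ into an $A \hash K$-module.

By Lemma \ref{Blem}, some $M_\eta$ has dimension at least $2$. Consider the basis tensor of $M$ which has the second basis vector in position $\eta$ and the first basis vector in every other position. As $K$ acts freely on $X$, its translates under $K$ are distinct basis tensors, so $M$ contains the regular representation of $K$. By Lemma \ref{cliffordlem}, $L \cong \Ind_K^G(M \otimes W)$ for an irreducible representation $W$ of $K$, and hence
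\begin{align*}
L^G \cong (M \otimes W)^K \cong \Hom_K(W^*,M) \neq 0.
\end{align*}
So the action is ample, and $A^G$ is a graded isolated singularity.

The Koszul dual $A^!$ is the graded tensor product of copies of $B^!$, each of which has top degree $3$. Exchanging two factors therefore multiplies the top degree component of $A^!$, and so also the superpotential of $A$, by $-1$. By (\ref{hdeteq}), $\hdet(g)$ is the sign of $g$ as a permutation of $X$. This is trivial when $X$ consists of two copies of $G$, and then $A^G$ is AS Gorenstein.
\end{proof}

\section{Examples}

\begin{example}
Let $A = \Bbbk_{-1}[x_1,x_2]$. The nontrivial automorphisms of finite order with a forbidden cycle are the diagonal reflections and the maps
\begin{align*}
x_1 \mapsto c\,x_2, \qquad x_2 \mapsto -c^{-1}x_1.
\end{align*}
The latter are the mystic reflections of \cite{kkz}. Theorem \ref{mainthm} thus says that $G$ is ample if and only if it contains no quasi-reflections, in agreement with \cite{small}.
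\end{example}

\begin{example}
The role of the primes $3$ and $5$ can be seen directly on the quiver. Let $p$ be an odd prime, and let $G = C_p = \langle g\rangle$ permute the variables of $A = \Bbbk_{-1}[x_1,\dots,x_p]$. Since $A_1$ is the regular representation, the McKay quiver has $p$ vertices, and one arrow $i \to j$ for every pair $(i,j)$.

The quotient $A/\langle x_i^2-1 \mid 1 \leqslant i \leqslant p\rangle$ is a Clifford algebra. Let $M$ be one of its simple modules, which has dimension $d = 2^{(p-1)/2}$. Letting $g$ act by its lift of order $p$ makes $M$ an $A \hash G$-module. An even element $u$ has trace $d\,\tau(u)$ on $M$, so by Lemma \ref{taulem} each nontrivial element of $G$ has trace $\pm 1$. These traces are Galois conjugate, and so have a common value $\epsilon$. The corresponding representation of $\Lambda$ has dimension vector $(t+\epsilon,t,\dots,t)$, where $t = (d-\epsilon)/p$ and the vertex $0$ is listed first. The first few cases are as follows:
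\begin{center}
\begin{tabular}{c|c|c|c}
$p$ & $d$ & $\epsilon$ & Dimension vector \\ \hline
$3$ & $2$ & $-1$ & $(0,1,1)$ \\
$5$ & $4$ & $-1$ & $(0,1,1,1,1)$ \\
$7$ & $8$ & $1$ & $(2,1,\dots,1)$ \\
$11$ & $32$ & $-1$ & $(2,3,\dots,3)$
\end{tabular}
\end{center}
This representation vanishes at the vertex $0$, and so is a module over $\Lambda/\langle e_0\rangle$, exactly when $2^{(p-1)/2} = p-1$. The only such primes are $3$ and $5$.
\end{example}

\begin{example}
By Corollary \ref{permcor}, the regular action of any group $G$ of order prime to $15$ on $\Bbbk_{-1}[x_g \mid g \in G]$ gives an AS Gorenstein graded isolated singularity. This applies to all $2$-groups and to $C_7 \times C_7$, for instance. By Corollary \ref{abstractcor}, the groups $C_3 \times C_3$, $A_4$ and $A_5$ do not act amply on any $(-1)$-skew polynomial ring. Each of them does act amply on a tensor power of $B$, by Theorem \ref{allgroups}.
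\end{example}

\end{document}
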